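\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\FB}{\mathcal{F}_{\mathfrak{B}}}
\newcommand{\cL}{\mathcal{L}}
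\newcommand{\vep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title{$\mathfrak{B}$-free integers in number fields along convex F\o{}lner sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gB$ be an Erd\H{o}s set of ideals in the ring of integers of a number field $K$. Ara\'ujo, Dymek and Ku\l{}aga-Przymus proved that the $\gB$-free integers are generic for the Mirsky measure along balls centred at the origin. We determine all F\o{}lner sequences $(F_n)$ of convex sets, of any shape and position, for which this theorem holds: it is necessary and sufficient that the norms of the elements of $F_n$ be at most $|F_n|^{1+o(1)}$. If the norms are at most $|F_n|^{u+o(1)}$ with $u<2$, at least the fraction $2-u$ of the expected density survives. The exponent $2$ is optimal whenever $K$ has a subfield of index two. For sufficiently sparse $\gB$, genericity persists as long as $u$ is below the least degree of $K$ over a proper subfield, and this is optimal for every $K\neq\Q$. Finally, if coprimality is dropped, the criterion is that the norms be $O(|F_n|)$.
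\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $K$ be a number field of degree $d$ with ring of integers $\OK$. A family $\gB$ of non-zero ideals determines the set of \emph{$\gB$-free integers}
\[
\FB=\OK\setminus\bigcup_{\gb\in\gB}\gb,
\]
whose indicator function we denote by $\eta$. The family is called \emph{Erd\H{o}s} if it is infinite, its members are proper and pairwise coprime, and $\sum_{\gb\in\gB}1/N(\gb)<\infty$. The first item of Sarnak's program~\cite{Sar}, formulated for square-free numbers, says that patterns occur in $\eta$ with the frequencies predicted by the Chinese Remainder Theorem. In dynamical terms, $\eta$ is generic for the Mirsky measure $\nu_\eta$.

This is the only item of the program which depends on a way of averaging, and the dependence is real. For Erd\H{o}s $\gB$ the set $\FB$ has arbitrarily large holes, so some F\o{}lner sequences miss it altogether. We study the following question:
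\begin{center}
along which F\o{}lner sequences is $\eta$ generic for every Erd\H{o}s set $\gB$?
\end{center}
We first describe the earlier work closest to it.

\paragraph{$\gB$-free integers in balls}
Cellarosi and Vinogradov~\cite{CV} proved genericity for $k$-free integers in number fields. General Erd\H{o}s sets were proposed by Baake and Huck~\cite{BH} and treated by Ara\'ujo, Dymek and Ku\l{}aga-Przymus. Their Theorem~A(i) in~\cite{ADK} gives genericity along the centred balls $B_n$ of the Minkowski embedding. Cellarosi~\cite{Cel} has since studied the intrinsic ergodicity of the corresponding subshifts.

\paragraph{Erd\H{o}s sieves}
Ara\'ujo~\cite{Ara} extended the result for $B_n$ to \'etale $\Q$-algebras. He also showed that, along any F\o{}lner sequence, genericity is equivalent to a light tails condition, and to $\FB$ having the expected density (cf.\ \cite{BHS,DKKL}). It remains to decide when these conditions hold.

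\paragraph{Short intervals}
For $K=\Q$ the subject goes back to Erd\H{o}s~\cite{Erd}, who conjectured that $(y,y+y^{\theta}]$ contains a $\gB$-free number for each $\theta>0$ and all large $y$. He proved this for some $\theta<1$, Szemer\'edi~\cite{Sze} for $\theta>1/2$, and Kowalski, Robert and Wu~\cite{KRW} for $\theta>7/17$. El Abdalaoui, Lema\'nczyk and de la Rue~\cite{ALR} obtained genericity along intervals $[y,y+\sqrt y)$ under an additional assumption on $\gB$. To the best of our knowledge, the role of the length $y^{1-o(1)}$ for the asymptotic formula was already recognized in~\cite{Erd}, and we claim no novelty for the case $K=\Q$ of Theorem~\ref{thm:A} below.

\subsection{Results}
We answer the question for all convex F\o{}lner sequences in all number fields. Write $N(F)$ for the largest absolute norm of an element of $F$. Then
\begin{center}
Theorem~A(i) of~\cite{ADK} holds along $(F_n)$ if and only if $N(F_n)=|F_n|^{1+o(1)}$.
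\end{center}
The sets $F_n$ may be thin, tilted and far from the origin. We also estimate how much density is lost when the criterion fails, find a second sharp threshold, governed by the subfields of $K$, and give the criterion for families which are not coprime. The statements and proofs are in Section~\ref{se:main}. Section~\ref{se:lattice} contains an application to lattice points.

Large prime factors are handled by Chebyshev's classical method of summing logarithms. The main difficulty is absent for intervals and balls: a single ideal may contain far more than its share of a thin convex set. We show that, on average over a coprime family, this matters only when the set is as thin as a neighbourhood of a proper subfield (Proposition~\ref{pr:few}).

\section{Basic objects, definitions, notation}
\paragraph{Number fields and ideals}
The letter $\sigma$ runs over the $d$ embeddings of $K$ into $\mathbb{C}$, extended linearly to $K_\R=K\otimes\R$. We identify $K_\R$ with $\R^d$, using as coordinates the real embeddings and the real and imaginary parts of one embedding from each conjugate pair. Then $\OK$ is a lattice. Let $D(s)$ be the closed Euclidean ball of radius $s$ centred at $0$, and put
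\[
N(v)=\prod_\sigma|\sigma(v)|,\qquad \|v\|=\max_\sigma|\sigma(v)|,\qquad B_n=\{a\in\OK:\|a\|\le n\}.
\]
For a non-zero ideal $\gb$ we write $N(\gb)=|\OK/\gb|$. If $0\ne a\in\gb$, then $N(a)\ge N(\gb)$.

We reserve $\gp$ for non-zero prime ideals and $\gq$ for their powers $\gp^j$, $j\geq1$, and we set $\Lambda(\gp^j)=\log N(\gp)$. Thus $\log N(a)=\sum_{\gq\ni a}\Lambda(\gq)$ for $0\neq a\in\OK$. Landau's Prime Ideal Theorem~\cite{Lan} and partial summation give, as $X\to\infty$,
\begin{equation}\label{eq:pit}
\sum_{N(\gq)\le X}1\sim\frac{X}{\log X},\qquad
\sum_{N(\gq)\le X}\Lambda(\gq)\sim X,\qquad
\sum_{N(\gq)\le X}\frac{\Lambda(\gq)}{N(\gq)}\sim\log X.
\end{equation}
Finally, let
\[
\kappa=\min\{[K:K_0]: K_0\text{ is a proper subfield of }K\},
\]
with $\kappa=\infty$ for $K=\Q$. We always have $\kappa\ge2$.

\paragraph{F\o{}lner sequences}
Finite non-empty sets $F_n\subseteq\OK$ form a \emph{F\o{}lner sequence} if $|F_n\cap(F_n+a)|/|F_n|\to1$ for each $a\in\OK$. We do not require them to be nested or to cover $\OK$. Lower and upper densities along $(F_n)$ are denoted by $\underline d_{(F_n)}$ and $\overline d_{(F_n)}$. Every coset of a non-zero ideal $\gm$ has density $1/N(\gm)$ along every F\o{}lner sequence.

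\begin{Def}
A F\o{}lner sequence is \emph{convex} if each $F_n$ is the intersection of $\OK$ with a convex subset of $K_\R$. The \emph{exponent} of a F\o{}lner sequence is
\[
u=\limsup_{n\to\infty}\frac{\log N(F_n)}{\log|F_n|},\qquad\text{where }N(F_n)=\max_{a\in F_n}N(a).
\]
\end{Def}

\begin{Remark}\label{re:inradius}
For large $n$, a F\o{}lner set $F_n$ contains a translate of any given finite set. So the inradius of its convex hull tends to infinity.

Conversely, let a compact convex set $\Omega$ contain a ball of large radius $R$, and let $\Omega^s$ be the dilate of $\Omega$ by the factor $s$ about the centre of this ball. Then $\Omega^s+D(t)\subseteq\Omega^{s+t/R}$. Attaching a fundamental domain to each lattice point, we get
\[
|\Omega^s\cap\OK|=(s^d+O(1/R))\vol(\Omega)/\det(\OK)\qquad(1/2\le s\le1).
\]
As $\Omega^{1-t/R}+D(t)\subseteq\Omega$, compact convex sets with inradius tending to infinity cut out a F\o{}lner sequence.
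\end{Remark}

\paragraph{Mirsky measure and generic points}
The shift on $\{0,1\}^{\OK}$ is given by $(S_a\xi)(b)=\xi(a+b)$. For disjoint finite sets $A,B\subseteq\OK$, the cylinder $C_{A,B}$ consists of those $\xi$ which equal $1$ on $A$ and $0$ on $B$.

Let $\gB$ be any family of non-zero ideals, and let $g$ be a Haar random element of the profinite completion $\widehat{\mathcal O}_K$. The \emph{Mirsky measure} $\nu_\eta$ is the law of the indicator of the set of $a\in\OK$ with $g+a\not\equiv0\bmod\gb$ for all $\gb\in\gB$. We put $\varrho(\gB)=\nu_\eta(C_{\{0\},\emptyset})$, so that
\begin{equation}\label{eq:rho}
\varrho(\gB)\ge1-\sum_{\gb\in\gB}1/N(\gb).
\end{equation}
For Erd\H{o}s $\gB$, this is the measure used in~\cite{ADK}, and $\varrho(\gB)=\prod_{\gb\in\gB}(1-1/N(\gb))>0$. We say that $\eta$ is \emph{generic along $(F_n)$} if $\{a:S_a\eta\in C_{A,B}\}$ has density $\nu_\eta(C_{A,B})$ along $(F_n)$ for all $A,B$.

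Let $\gB_Q=\{\gb\in\gB:N(\gb)\le Q\}$, and let $\eta_Q$ and $\nu_Q$ be the indicator and the Mirsky measure attached to this finite family. Being periodic, $\eta_Q$ is generic for $\nu_Q$ along every F\o{}lner sequence. By dominated convergence, $\nu_Q(C_{A,B})\to\nu_\eta(C_{A,B})$. Since $\eta\le\eta_Q$, we always have $\overline d_{(F_n)}(\FB)\le\varrho(\gB)$.

\begin{Lemma}[cf.\ \cite{Ara,BHS,DKKL}]\label{le:tail}
The point $\eta$ is generic along a F\o{}lner sequence $(F_n)$ if and only if $\overline d_{(F_n)}(\mathcal F_{\gB_Q}\setminus\FB)\to0$ as $Q\to\infty$.
\end{Lemma}
\begin{proof}
If $\eta$ is generic, this density is $\varrho(\gB_Q)-\varrho(\gB)$, which tends to $0$. For the converse, the set of $a$ for which $S_a\eta$ and $S_a\eta_Q$ differ on $A\cup B$ has upper density at most $|A\cup B|\cdot\overline d_{(F_n)}(\mathcal F_{\gB_Q}\setminus\FB)$.
\end{proof}

\paragraph{Geometry of a convex F\o{}lner sequence}
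We use two classical theorems, see~\cite{Gru}. By John's theorem, every convex body in $\R^d$ lies between $z+E$ and $z+dE$ for some point $z$ and some ellipsoid $E$ centred at $0$. By Minkowski's second theorem, the product of the successive minima of a lattice $\cL$ with respect to a centred ellipsoid $E$ is at most $2^d\det(\cL)/\vol(E)$.

Given a convex F\o{}lner sequence, we always take $n$ large and often omit it from the notation. We write $\Omega$ for the convex hull of $F=F_n$, so that $F=\Omega\cap\OK$, and
\[
x=|F|,\qquad r_\sigma=\max_{a\in F}|\sigma(a)|,\qquad H=\prod_\sigma r_\sigma.
\]
We fix $z$ and $E=TD(1)$, with $T$ linear, such that $z+E\subseteq\Omega\subseteq z+dE$. Implied constants depend only on $K$, unless stated otherwise. By Remark~\ref{re:inradius}, the inradius of $E$ tends to infinity, and for each fixed $s>0$, all large $n$ and all $y\in K_\R$,
\begin{equation}\label{eq:vol}
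\vol(E)\asymp x,\qquad |(y+sE)\cap\OK|\asymp s^dx.
\end{equation}
Since $2E\subseteq\Omega-\Omega$, we also have
\begin{equation}\label{eq:box}
|\sigma(v)|\le r_\sigma\quad\text{for all }v\in E\text{ and all }\sigma.
\end{equation}
In particular, $r_\sigma\to\infty$ and $x\ll H$.

\begin{Lemma}\label{le:norm}
For each $\vep>0$ there is $c>0$ such that, for large $n$, all but at most $\vep x$ elements $a\in F$ satisfy $N(a)\ge cH$. Consequently $N(F)\asymp H$ and $u=\limsup_n\log H/\log x\in[1,\infty]$.
\end{Lemma}
\begin{proof}
Fix $\sigma$ and $0<t\le1/2$. Choose a complex number $\zeta$ of modulus one such that the linear form $\ell=\Re(\zeta\sigma)$ takes the value $r_\sigma$ on $F$. Let $w=\max_E\ell$, so that $w\to\infty$. On $\Omega$, the form $\ell$ varies by at most $2dw$.

If some $a\in F$ satisfies $|\sigma(a)|\le tr_\sigma$, then $r_\sigma\le4dw$, and so all such $a$ satisfy $|\ell(a)|\le4dtw$. The fundamental domains attached to them lie in
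\[
(z+(d+1)E)\cap\{|\ell|\le4dtw+O(1)\}.
\]
The image of this set under $T^{-1}$ is the intersection of a ball of radius $d+1$ with a slab of width $O(t+1/w)$. Hence there are $O((t+1/w)x)$ such $a$. After removing them for every $\sigma$, we are left with elements of norm at least $t^dH$. It remains to take $t$ small.
\end{proof}

\section{Main results and their proofs}\label{se:main}
\begin{Thx}\label{thm:A}
For a convex F\o{}lner sequence $(F_n)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\eta$ is generic along $(F_n)$ for every Erd\H{o}s set $\gB$;
\item $N(F_n)=|F_n|^{1+o(1)}$, that is, $u=1$.
\end{enumerate}
\end{Thx}

\begin{Remark}
All boxes $\{a:|\sigma(a)|\le s_{\sigma,n}\text{ for all }\sigma\}$ with $\min_\sigma s_{\sigma,n}\to\infty$ satisfy (ii). The balls $B_n$ of~\cite{ADK} are a special case. Translated balls $t_n+B_n$ satisfy (ii) if and only if $\|t_n\|\le n^{1+o(1)}$. In $\Z[i]$, the rectangles $[-n,n]\times[-h_n,h_n]$ with $h_n\le n$ and $h_n\to\infty$ satisfy (ii) if and only if $h_n=n^{1-o(1)}$. Thus (i) can fail for nested symmetric convex sets which exhaust $\OK$.
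\end{Remark}

Theorem~\ref{thm:A} follows from a quantitative statement. Define the largest possible loss of density along $(F_n)$ by
\[
\Delta=\sup\{\varrho(\gB)-\underline d_{(F_n)}(\FB):\gB\text{ is Erd\H{o}s}\}.
\]
Let $P_n$ be the set of non-zero $a\in F_n$ which lie in a prime ideal of norm greater than $|F_n|$.

\begin{Thx}\label{thm:B}
Let $(F_n)$ be a convex F\o{}lner sequence with exponent $u\in[1,\infty]$.
\begin{enumerate}[(i)]
\item We have $\Delta\ge1-1/u$.
\item If $u<\kappa$, then $\Delta=\limsup_n|P_n|/|F_n|\le u-1$. Moreover, for every Erd\H{o}s set $\gB$ and all disjoint finite $A,B\subseteq\OK$,
\begin{equation}\label{eq:pattern}
\underline d_{(F_n)}(\{a:S_a\eta\in C_{A,B}\})\ge\bigl(1-|A|(u-1)\bigr)\,\nu_\eta(C_{A,B}).
\end{equation}
\end{enumerate}
\end{Thx}

The two bounds for $\Delta$ agree to first order as $u\to1$. The next theorem shows that $\kappa$ is a true threshold.

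\begin{Thx}\label{thm:C}
\begin{enumerate}[(i)]
\item Let $k>1$ and let $\gB$ be an Erd\H{o}s set with $|\gB_X|=O(X^{1/k})$. Then $\eta$ is generic along every convex F\o{}lner sequence with $u<\min(k,\kappa)$.
\item If $K\ne\Q$, there are an Erd\H{o}s set $\gB$ with $|\gB_X|=O(X^{1/\kappa})$ and a convex F\o{}lner sequence with $u=\kappa$ along which $\FB$ has density zero.
\end{enumerate}
\end{Thx}

Part (i) covers the $k$-free integers. With $k=2$, it also covers every Erd\H{o}s set containing no prime ideal, because each member of $\gB_X$ then has its own prime factor of norm at most $X^{1/2}$. Inequality~\eqref{eq:pattern} and part (ii) give the following.

\begin{Cor}\label{co:two}
For every Erd\H{o}s set $\gB$ and every convex F\o{}lner sequence with $u<2$,
\[
\underline d_{(F_n)}(\FB)\ge(2-u)\prod_{\gb\in\gB}\Bigl(1-\frac1{N(\gb)}\Bigr)>0.
\]
If $K$ has a subfield of index two, for instance if $K$ is quadratic or a CM field, the density can be zero for $u=2$.
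\end{Cor}

So Szemer\'edi's exponent $1/2$ is valid for convex sets in every number field. For these particular fields, unlike for $\Q$, it is the exact limit for positive density. Our last theorem shows what changes without coprimality.

\begin{Thx}\label{thm:D}
For a convex F\o{}lner sequence $(F_n)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\eta$ is generic along $(F_n)$ for every family $\gB$ with $\sum_{\gb\in\gB}1/N(\gb)<\infty$;
\item $\eta$ is generic along $(F_n)$ for every family $\gB$ for which it is generic along $(B_n)$;
\item $N(F_n)=O(|F_n|)$.
\end{enumerate}
\end{Thx}

\begin{Remark}
Convexity cannot be omitted from Theorem~\ref{thm:A}, nor replaced by the condition $|F_n-F_n|\ll|F_n|$. Given an Erd\H{o}s set $\gB$, choose distinct $\gb_y\in\gB$ for $y\in B_n$, an element $t$ with $t+y\in\gb_y$ for all $y$, and an integer $q>2n$ lying in all $\gb_y$. Then $F_n=t+B_n+qB_L$ is a disjoint union of translates of $B_n$, has bounded doubling and misses $\FB$. If $L=L(n)$ grows fast enough, this F\o{}lner sequence has $u=1$.

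We do not characterize the non-convex sequences satisfying Theorem~\ref{thm:A}(i). We also do not know whether the lower density is always positive for $2\le u<\kappa$. For $K=\Q$, a positive answer would imply the conjecture of Erd\H{o}s.
\end{Remark}

\subsection{Proof of Theorem~\ref{thm:B}(i)}
We start with a form of the standard lattice point estimate (cf.\ \cite[Theorem~5.4]{Wid}) whose error term can be summed over many lattices.

\begin{Lemma}\label{le:count}
Let $\Omega'$ be a compact convex set with $D(1)\subseteq\Omega'\subseteq D(d)$. For every lattice $\cL\subseteq\R^d$, every $y\in\R^d$ and $0<\delta\le1$,
\[
\Bigl||\Omega'\cap(y+\cL)|-\frac{\vol(\Omega')}{\det(\cL)}\Bigr|\ll_d\delta^{1-d}\,|\cL\cap D(\delta)|.
\]
\end{Lemma}
\begin{proof}
Denote the left-hand side by $\mathcal E$ and put $m(s)=|\cL\cap D(s)|$. A set of diameter at most $s$ contains at most $m(s)$ points of any coset of $\cL$. By covering, $m(ts)\ll_{d,t}m(s)$. By averaging over cosets, $s^d/\det(\cL)\ll m(s)$.

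Let $\lambda$ be the least number such that $\cL\cap D(\lambda)$ spans $\R^d$, and put $s=\min(1,\max(\delta,\lambda))$. We claim that $\mathcal E\ll s^{1-d}m(s)$. If $\lambda>1$, then $s=1$ and both terms in $\mathcal E$ are $O(m(1))$. If $\lambda\le1$, take a fundamental domain of $\cL$ contained in $D(d\lambda)$. Its translates by the points of $\Omega'\cap(y+\cL)$ lie in $(1+d\lambda)\Omega'$, and they cover $(1-d\lambda)\Omega'$ if $d\lambda<1$. Hence $\mathcal E\ll\lambda/\det(\cL)\le s/\det(\cL)\ll s^{1-d}m(s)$, as claimed.

If $s=\delta$, we are done. Otherwise $\delta<s\le\lambda$, so $\cL\cap D(s/2)$ lies in a hyperplane. It can therefore be covered by $O((s/\delta)^{d-1})$ sets of diameter $\delta$, and $m(s)\ll m(s/2)\ll(s/\delta)^{d-1}m(\delta)$.
\end{proof}

\begin{Lemma}\label{le:coset}
Let $(F_n)$ be a convex F\o{}lner sequence and $\vep>0$. There is $W\ge1$ such that for every large $n$ there is a set $V\subseteq\OK\setminus\{0\}$ with $W|V|\le\vep x$, with $N(v)\le H$ for $v\in V$, and with
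\[
\Bigl||F\cap(c+\ga)|-\frac{x}{N(\ga)}\Bigr|\le W(1+|V\cap\ga|)
\]
for all non-zero ideals $\ga$ and all $c\in\OK$.
\end{Lemma}
\begin{proof}
Let $V=(\OK\cap\delta E)\setminus\{0\}$ with $0<\delta\le1$. By~\eqref{eq:box}, its elements have norm at most $H$. Apply Lemma~\ref{le:count} to $T^{-1}(\Omega-z)$ and $T^{-1}\ga$. It shows that $|F\cap(c+\ga)|$ differs by $O(\delta^{1-d}(1+|V\cap\ga|))$ from a number independent of $c$. The same is then true of its average over $c\bmod\ga$, which is $x/N(\ga)$. So we may take $W\ll\delta^{1-d}$. By~\eqref{eq:vol}, $W|V|\ll\delta x$ for large $n$, and it suffices to choose $\delta$ small.
\end{proof}

Let $P_n'\supseteq P_n$ be the set of non-zero $a\in F_n$ which lie in a prime \emph{power} of norm greater than $|F_n|$.

\begin{Prop}\label{pr:cheb}
Let $(F_n)$ be a convex F\o{}lner sequence.
\begin{enumerate}[(i)]
\item We have $\limsup_n|P_n'|/x\ge1-1/u$.
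\item If $u<\infty$, then $\limsup_n|P_n\cap(c+\gm)|/x\le(u-1)/N(\gm)$ for every non-zero ideal $\gm$ and every $c\in\OK$.
\end{enumerate}
\end{Prop}
\begin{proof}
For $a\neq0$, let $f(a)$ be the sum of $\Lambda(\gq)$ over the prime powers $\gq\ni a$ which are coprime to $\gm$ and have norm at most $x$. Put $f(0)=0$. For $\gq$ coprime to $\gm$, the set $(c+\gm)\cap\gq$ is a coset of $\gm\gq$. By Lemma~\ref{le:coset}, the number of its non-zero elements in $F$ differs from $x/N(\gm\gq)$ by at most $W(2+|V\cap\gq|)$. Weighted by $\Lambda(\gq)$, these errors add up to at most
\[
2W\sum_{N(\gq)\le x}\Lambda(\gq)+W\sum_{v\in V}\log N(v)\le O(Wx)+\vep x\log H.
\]
Since $\vep$ is arbitrary, \eqref{eq:pit} gives
\begin{equation}\label{eq:cheb}
\sum_{a\in F\cap(c+\gm)}f(a)=\frac{x\log x}{N(\gm)}+o(x\log H).
\end{equation}

For (i), take $\gm=\OK$. Then $f(a)=\log N(a)$ for non-zero $a\in F\setminus P_n'$. By Lemma~\ref{le:norm}, the left-hand side of~\eqref{eq:cheb} is at least $(x-|P_n'|)\log H-o(x\log H)$. Hence $|P_n'|/x\ge1-\log x/\log H-o(1)$.

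For (ii), note that $f\le\log H$ on $F$ and $f\le\log H-\log x$ on $P_n$. As $|F\cap(c+\gm)|\sim x/N(\gm)$, formula~\eqref{eq:cheb} yields
\[
|P_n\cap(c+\gm)|\log x\le\frac{x}{N(\gm)}(\log H-\log x)+o(x\log H).
\]
Now divide by $x\log x$.
\end{proof}

The next construction does not need convexity.

\begin{Prop}\label{pr:hump}
For every F\o{}lner sequence, $\Delta\ge\limsup_n|P_n'|/|F_n|$.
\end{Prop}
\begin{proof}
Denote the upper limit by $\beta$ and write $x=|F_n|$. Since $\Delta\geq0$, we may assume that $\beta>0$. For each $\gp$, consider its least power of norm greater than $x$. Every $a\in P_n'$ lies in one of these ideals. Choosing one for each $a$, we get a pairwise coprime family $\gS_n$ which covers $P_n'$ and has at most $x$ members. By~\eqref{eq:pit}, only $O(x/\sqrt{\log x})$ of them have norm at most $x\sqrt{\log x}$. Therefore
\begin{equation}\label{eq:light}
\sum_{\gq\in\gS_n}\frac1{N(\gq)}\ll\frac1{\sqrt{\log x}}\to0.
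\end{equation}
Fix $\gp$ and $i\geq1$. For large $n$, a power of $\gp$ belonging to $\gS_n$ is contained in $\gp^i$, which has density $N(\gp)^{-i}$. Since $i$ is arbitrary, deleting from $\gS_n$ the powers of finitely many fixed primes uncovers only $o(x)$ elements of $P_n'$.

Let $\vep>0$. We can now choose inductively $n_1<n_2<\dots$ and non-empty families $\gS_j'\subseteq\gS_{n_j}$ such that:
\begin{itemize}
\item $\gS_j'$ involves none of the primes involved in $\gS_1',\dots,\gS_{j-1}'$;
\item $\gS_j'$ covers at least $(\beta-1/j)|F_{n_j}|$ elements of $F_{n_j}$;
\item $\sum_{\gq\in\gS_j'}1/N(\gq)<2^{-j}\vep$, which is possible by~\eqref{eq:light}.
\end{itemize}
The set $\gB=\bigcup_j\gS_j'$ is Erd\H{o}s. It satisfies $\varrho(\gB)\ge1-\vep$ by~\eqref{eq:rho}, and $\underline d_{(F_n)}(\FB)\le1-\beta$. Hence $\Delta\ge\beta-\vep$.
\end{proof}

Theorem~\ref{thm:B}(i) follows from Propositions~\ref{pr:cheb}(i) and~\ref{pr:hump}.

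\subsection{Proof of Theorem~\ref{thm:C}}
The following estimate is the main step for Theorem~\ref{thm:C}(i), and also for Theorem~\ref{thm:B}(ii).

\begin{Prop}\label{pr:few}
Let $(F_n)$ be a convex F\o{}lner sequence with $u<\kappa$. Let $\gB$ be Erd\H{o}s and let $\gS_n\subseteq\gB$ satisfy $|\gS_n|=o(|F_n|)$. Then
\[
\lim_{Q\to\infty}\limsup_{n\to\infty}\frac1{|F_n|}\sum_{\gb\in\gS_n,\ N(\gb)>Q}|F_n\cap\gb|=0.
\]
\end{Prop}

We need two lemmas. Fix $\theta$ with $1/\kappa<\theta<1/u$, so that $x\ge H^\theta$ for large $n$, and put
\[
d_0=d/\kappa,\qquad\gamma=(\theta-1/\kappa)/d\in(0,1).
\]
Thus $d_0$ is the largest degree of a proper subfield, and $d_0=0$ for $K=\Q$. Until the end of the proof of the proposition, implied constants may depend on $\theta$. The first lemma transfers the inequality $x\ge H^\theta$ to all smaller scales.

\begin{Lemma}\label{le:scale}
For $1\le Y\le H$ there is a centred ellipsoid $E_Y\subseteq E$ such that $\vol(E_Y)\gg Y^\theta$, and such that $N(v)\le Y$ and $\|v\|\le Y$ for all $v\in E_Y$.
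\end{Lemma}
\begin{proof}
Write $E=\{v:\langle Gv,v\rangle\le1\}$ with $G$ symmetric positive definite. Let $M=\operatorname{diag}(r_1,\dots,r_d)$ be the matrix which multiplies the coordinates belonging to $\sigma$ by $r_\sigma$. For $0\le\tau\le1$ put $G_\tau=G+M^{-2\tau}$. Choose $\tau$ with $H^\tau=Y$ and let
\[
E_Y=\{v:\langle G_\tau v,v\rangle\le1\}\subseteq E.
\]
On $E_Y$ we have $|\sigma(v)|\le r_\sigma^\tau$. Since all $r_\sigma\ge1$, this gives the bounds for $N(v)$ and $\|v\|$.

As $D(1)\subseteq E$, we have $\det G_0\le2^d$. By~\eqref{eq:box}, $M^{-2}\le dG$ as quadratic forms, so $\det G_1\le(d+1)^d\det G\ll x^{-2}$. Now expand
\[
\det G_\tau=\sum_{I\subseteq\{1,\dots,d\}}g_I\prod_{i\notin I}r_i^{-2\tau},
\]
where the $g_I>0$ are the principal minors of $G$ and $g_\emptyset=1$. H\"older's inequality gives $\det G_\tau\le(\det G_0)^{1-\tau}(\det G_1)^\tau\ll x^{-2\tau}$. Hence $\vol(E_Y)\gg x^\tau\ge Y^\theta$.
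\end{proof}

\begin{Lemma}\label{le:small}
Let $1\le Q\le H^\gamma$, and let $\gS$ be a pairwise coprime family of ideals with norms in $(Q,2Q]$. Then
\[
\sum_{\gb\in\gS}|F\cap\gb|\ll x\Bigl(\sum_{\gb\in\gS}\frac1{N(\gb)}+Q^{-\theta/4}\Bigr).
\]
\end{Lemma}
\begin{proof}
\emph{Step 1: a bound valid for every $\gb\in\gS$.} Since $N(\gb)>Q$, we have $E_Q\cap\gb=\{0\}$. So the sets $a+\frac12E_Q$, $a\in F\cap\gb$, are disjoint. They lie in $z+(d+1)E$, and comparing volumes gives
\begin{equation}\label{eq:weak}
|F\cap\gb|\ll xQ^{-\theta}.
\end{equation}

\emph{Step 2: a subgroup along which $F$ is long.} Let $Y=Q^{1/\gamma}\le H$, and let $\mu_1\le\dots\le\mu_d$ be the successive minima of $\OK$ with respect to $E_Y$. Non-zero integers have norm at least $1$, so $\mu_1\ge Y^{-1/d}$. By Minkowski's second theorem, $\mu_1\cdots\mu_d\ll Y^{-\theta}$. With $e=d_0+1\le d$ we obtain
\[
\mu_e^{\,d-d_0}\ll Y^{-\theta+d_0/d}=Y^{-d\gamma}=Q^{-d},
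\]
and so $\mu_e\ll1/Q$. Choose linearly independent $\omega_1,\dots,\omega_e\in\OK\cap\mu_eE_Y$, and let $\Gamma$ be the additive group they generate.

For $\gb\in\gS$, let $\Gamma_\gb$ be the image of $\Gamma$ in $\OK/\gb$. Each element of $\Gamma_\gb$ has a representative $\sum_ik_i\omega_i$ with $0\le k_i<N(\gb)\le2Q$. These representatives lie in $sE$ for a constant $s$. The translates of $F\cap\gb$ by them are disjoint subsets of $(z+(d+s)E)\cap\OK$. By~\eqref{eq:vol},
\begin{equation}\label{eq:image}
|F\cap\gb|\ll x/|\Gamma_\gb|.
\end{equation}

\emph{Step 3: products of elements of $\Gamma$ span $K$.} Let $U$ be the $\Q$-span of the numbers $\omega_i/\omega_1$, and let $U^j$ be the span of all products of $j$ elements of $U$. Since $1\in U$, these spaces increase with $j$. Once two consecutive ones coincide, the sequence is constant. Hence $U^d$ is closed under multiplication, so it is a subfield of $K$. Its degree is at least $e>d_0$, and therefore $U^d=K$.

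It follows that the group $\Gamma'$ generated by the products $\omega_{i_1}\cdots\omega_{i_d}$ has finite index $J$ in $\OK$. These products have length $O(Y^d)$. By Hadamard's inequality $J\ll Y^{d^2}$, so $J$ has $O(\log2Q)$ prime factors.

\emph{Step 4: summation.} By coprimality, each rational prime divides the norms of at most $d$ members of $\gS$. Thus only $O(\log2Q)$ members have $\gcd(N(\gb),J)>1$. By~\eqref{eq:weak}, they contribute $O(xQ^{-\theta}\log2Q)$, which is $O(xQ^{-\theta/4})$.

For the other members, $\Gamma'+\gb=\OK$. Suppose that $\Gamma_\gb$ is cyclic, with generator $\omega$. Then $\omega^d$ generates the image of $\Gamma'$, which is all of $\OK/\gb$. The additive order of $\omega^d$ divides that of $\omega$, so $|\Gamma_\gb|=N(\gb)$. Now~\eqref{eq:image} gives $|F\cap\gb|\ll x/N(\gb)$.

If $\Gamma_\gb$ is not cyclic, then $|\Gamma_\gb|\ge p^2$ for some prime $p\mid N(\gb)$. By~\eqref{eq:weak} and~\eqref{eq:image},
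\[
|F\cap\gb|\ll x\min(p^{-2},Q^{-\theta})\le xp^{-3/2}Q^{-\theta/4}.
\]
Each $p$ occurs at most $d$ times, so these members contribute $O(xQ^{-\theta/4})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:few}]
Put $s(Q)=\sum_{\gb\in\gB,\,N(\gb)>Q}1/N(\gb)$. Applying Lemma~\ref{le:small} to dyadic ranges, we see that the members of $\gS_n$ with norm in $(Q,H^\gamma]$ contribute $O(x(s(Q)+Q^{-\theta/4}))$ to the sum.

For the larger members we use Lemma~\ref{le:coset}. A non-zero element of norm at most $H$ lies in at most $1/\gamma$ pairwise coprime ideals of norm greater than $H^\gamma$. So these members contribute at most
\[
xs(Q)+W|\gS_n|+W|V|/\gamma\le xs(Q)+o(x)+\vep x/\gamma.
\]
As $\vep$ is arbitrary, the upper limit in $n$ is $O(s(Q)+Q^{-\theta/4})$, which tends to zero with $Q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
A member of $\gB$ containing a non-zero element of $F_n$ belongs to $\gS_n=\gB_{N(F_n)}$. Since $u<k$, we have $|\gS_n|=o(|F_n|)$. Proposition~\ref{pr:few} now gives the condition of Lemma~\ref{le:tail}.
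\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Let $K_0$ be a subfield with $[K:K_0]=\kappa$, with ring of integers $\mathcal O_0$ and ideal norm $N_0$. Put
\[
\gB=\{\gp\OK:\gp\text{ is a non-zero prime ideal of }\mathcal O_0\}.
\]
Since $N(\gp\OK)=N_0(\gp)^\kappa$, this set is Erd\H{o}s and $|\gB_X|=O(X^{1/\kappa})$.

Let $Z\subseteq K_\R$ be the real span of $K_0$. Then $Z\cap\OK=\mathcal O_0$, and $\OK$ projects to a lattice in $K_\R/Z$. So, for fixed $n$, the set $\OK\cap(Z+D(n))$ is a finite union of cosets $y_1+\mathcal O_0,\dots,y_l+\mathcal O_0$. The series $\sum1/N_0(\gp)$ diverges, so there are disjoint finite sets $\mathcal P_1,\dots,\mathcal P_l$ of primes of $\mathcal O_0$ with
\[
\prod_{\gp\in\mathcal P_i}\Bigl(1-\frac1{N_0(\gp)}\Bigr)<\frac1{nl}.
\]
By the Chinese Remainder Theorem, there is $t\in\OK$ with $t+y_i\in\gp\OK$ for all $i$ and all $\gp\in\mathcal P_i$. Let
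\[
F_n=\OK\cap\bigl(t+(Z\cap D(L))+D(n)\bigr),
\]
where $L=L(n)$ is to be chosen. By Remark~\ref{re:inradius}, this is a convex F\o{}lner sequence.

Every element of $F_n$ has the form $t+y_i+w$ with $w\in\mathcal O_0\cap D(L+O_n(1))$. If it is $\gB$-free, then $w$ lies in no member of $\mathcal P_i$. Since $|F_n|\ge|\mathcal O_0\cap D(L)|$, we get $|F_n\cap\FB|\le|F_n|/n$ for large $L$.

Finally, as $L\to\infty$ with $n$ and $t$ fixed, $|F_n|\asymp_nL^{d_0}$ and $N(F_n)\asymp_nL^d$. For the last lower bound, note that $t+j\in F_n$ for a rational integer $j\asymp L$. Hence $u=d/d_0=\kappa$ if $L(n)$ grows fast enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}(ii) and of Theorem~\ref{thm:A}}
\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Let $\gB$ be Erd\H{o}s, and let $R_{n,Q}$ be the set of elements of $F_n\setminus P_n$ lying in a member of $\gB\setminus\gB_Q$. If $\gb\in\gB$ contains a non-zero element of $F_n\setminus P_n$, then all its prime factors have norm at most $x$. By coprimality and~\eqref{eq:pit}, there are $o(x)$ such $\gb$. Proposition~\ref{pr:few} shows that
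\begin{equation}\label{eq:rest}
\vep_Q:=\limsup_{n\to\infty}|R_{n,Q}|/x\to0\quad\text{as }Q\to\infty.
\end{equation}
Every element of $F_n\cap(\mathcal F_{\gB_Q}\setminus\FB)$ belongs to $P_n\cup R_{n,Q}$. Therefore
\[
\underline d_{(F_n)}(\FB)\ge\varrho(\gB_Q)-\limsup_n|P_n|/x-\vep_Q.
\]
Letting $Q\to\infty$ gives $\Delta\le\limsup_n|P_n|/x$. The reverse inequality follows from Proposition~\ref{pr:hump}, and the bound $u-1$ is Proposition~\ref{pr:cheb}(ii) with $\gm=\OK$.

We turn to~\eqref{eq:pattern}. Let $\gm$ be the product of the members of $\gB_Q$. The set $U_Q=\{a:S_a\eta_Q\in C_{A,B}\}$ is a union of $\nu_Q(C_{A,B})N(\gm)$ cosets of $\gm$. All but $o(x)$ elements $a\in F_n$ satisfy $a+A\subseteq F_n$. Suppose that such an $a$ lies in $U_Q$ and that $S_a\eta\notin C_{A,B}$. Since $\eta\le\eta_Q$, there is $b\in A$ with $a+b\in P_n\cup R_{n,Q}$. By Proposition~\ref{pr:cheb}(ii), for each $b$ we have
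\[
|P_n\cap(U_Q+b)|\le(u-1)\,\nu_Q(C_{A,B})\,x+o(x).
\]
So the lower density in~\eqref{eq:pattern} is at least $(1-|A|(u-1))\nu_Q(C_{A,B})-|A|\vep_Q$. Let $Q\to\infty$ and use~\eqref{eq:rest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If (i) holds, then $\Delta=0$, and Theorem~\ref{thm:B}(i) gives $u=1$. Conversely, let $u=1$. By~\eqref{eq:pattern}, the lower frequency of each cylinder is at least its Mirsky measure. The finitely many cylinders with a given support $A\cup B$ partition $\{0,1\}^{\OK}$. Hence all their frequencies exist and equal their measures.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
Assume (iii), so that $H\ll x$. The numbers $\log(H^{1/d}/r_\sigma)$ have sum zero and agree for conjugate embeddings. By Dirichlet's unit theorem, there is a unit $\epsilon$ with $|\sigma(\epsilon)|\asymp H^{1/d}/r_\sigma$ for all $\sigma$. Thus $\epsilon F_n\subseteq B_j$ for an integer $j\asymp H^{1/d}$. Here $j\to\infty$ and $|B_j|\ll x$. The set $\mathcal F_{\gB_Q}\setminus\FB$ is invariant under multiplication by units, so
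\[
\overline d_{(F_n)}(\mathcal F_{\gB_Q}\setminus\FB)\ll\overline d_{(B_n)}(\mathcal F_{\gB_Q}\setminus\FB),
\]
with a constant depending only on $K$ and $(F_n)$. Lemma~\ref{le:tail} gives (ii).

Next, distinct points of an ideal $\gb$ are at distance at least $N(\gb)^{1/d}$ in the norm $\|\cdot\|$. So $B_j$ contains no non-zero point of $\gb$ if $N(\gb)>j^d$, and $O(j^d/N(\gb))$ of them otherwise. By Lemma~\ref{le:tail}, $\eta$ is generic along $(B_n)$ whenever $\sum_{\gb\in\gB}1/N(\gb)<\infty$. Hence (ii) implies (i).

Finally, suppose that (iii) fails. By Lemma~\ref{le:norm}, there are $n_1<n_2<\dots$ such that at least half of the elements of $F_{n_j}$ have norm at least $4^j|F_{n_j}|$. Let $\gB$ consist of the principal ideals generated by these elements, for all $j\ge1$. Then $\sum_{\gb\in\gB}1/N(\gb)\le1/3$, so $\varrho(\gB)\ge2/3$ by~\eqref{eq:rho}. But $\underline d_{(F_n)}(\FB)\le1/2$, so (i) fails.\qed

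\section{Consequences for $\mathscr B$-free lattice points}\label{se:lattice}
Let $d\ge2$ and let $\mathscr B\subseteq\N\setminus\{1\}$ be infinite and pairwise coprime. The $\mathscr B$-free lattice points of~\cite{BH} form the set $\Z^d\setminus\bigcup_{b\in\mathscr B}b\Z^d$. When $\mathscr B$ is the set of primes, these are the visible points. As in~\cite[Section~4]{ADK}, a group isomorphism $\Z^d\to\OK$, for any field $K$ of degree $d$, identifies this set and its Mirsky measure with those of $\gB=\{b\OK:b\in\mathscr B\}$. Here the freedom to choose $K$ is useful.

\begin{Cor}
Let $\vep>0$, and let $(F_n)$ be a convex F\o{}lner sequence in $\Z^d$ with $|F_n|\ge\max_{a\in F_n}|a|^{1+\vep}$ for large $n$. Then the $\mathscr B$-free lattice points are generic along $(F_n)$. On the other hand, the visible points have density zero along some convex F\o{}lner sequence with $|F_n|=\max_{a\in F_n}|a|^{1+o(1)}$.
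\end{Cor}
\begin{proof}
Take $K$ generated by a root of a rational polynomial of degree $d$ whose Galois group is the full symmetric group. Its only proper subfield is $\Q$, so $\kappa=d$. The isomorphism $\Z^d\to\OK$ extends to a linear map, which preserves convexity and changes lengths by a bounded factor. Since $N(a)\le\|a\|^d$, the image of $(F_n)$ has exponent $u\le d/(1+\vep)<d$. Also $|\gB_X|\le X^{1/d}$, so Theorem~\ref{thm:C}(i) applies with $k=d$.

For the second statement, use the sequence from the proof of Theorem~\ref{thm:C}(ii) with $K_0=\Q$. There both $|F_n|$ and $\max_{a\in F_n}|a|$ are $\asymp_nL$, and we let $L(n)$ grow fast enough.
\end{proof}

\end{document}
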